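\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xx}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}

\title{Pure gaps at three distinguished points via canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xx$ be a smooth plane curve of degree $n+1>3$ on which three distinct lines cut out $nP_1+P_2$, $nP_2+P_3$, and $nP_3+P_1$. Borges and Cunha listed and counted the pure gaps of $\xx$ at two and at three of these points, and found the dimensions of the associated Riemann-Roch spaces. We give a short proof of both of their theorems. Unions of the three lines provide a basis of the regular differentials whose orders are distinct at each of the three points. This decides, by explicit inequalities, which of the points are base points of an effective divisor supported on them, and both lists follow.
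\end{abstract}

\section{Introduction}

Let $\xx$ be a smooth irreducible projective curve of genus $g$ over an algebraically closed field $\K$. Write $\cL(D)$ for the Riemann-Roch space of a divisor $D$, and $\ell(D)$ for its dimension. A point $P$ is a \emph{base point} of $D$ when $\cL(D)=\cL(D-P)$. Given distinct points $P_1,\dots,P_m$, we call $(a_1,\dots,a_m)\in\N_0^m$ a \emph{pure gap} at $(P_1,\dots,P_m)$ when each of these points is a base point of $a_1P_1+\dots+a_mP_m$. The pure gaps form the set $G_0(P_1,\dots,P_m)$.

Pure gaps go back to Homma and Kim \cite{HK} for $m=2$ and to Carvalho and Torres \cite{CT} in general, who used them to improve the Goppa bound for algebraic geometry codes. Borges and Cunha \cite{BC} determined them in the following setting, which covers the Hurwitz curves $XY^n+YZ^n+ZX^n=0$, $n\geq3$, whenever these are smooth.

\begin{equation}\label{curve}
\fbox{\begin{minipage}{0.85\textwidth}
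The curve $\xx\subset\mathbb P^2$ is smooth of degree $n+1>3$, and $P_1,P_2,P_3\in\xx$ are such that $nP_1+P_2$, $nP_2+P_3$, and $nP_3+P_1$ are the intersection divisors of $\xx$ with three distinct lines.
\end{minipage}}
\end{equation}

Their two main theorems, which we reprove in full, read as follows.

\begin{theorem}\label{two}
In the setting \eqref{curve}, the pure gaps at $(P_1,P_2)$ are exactly the pairs
$$
(a,b)=\big((I-1)n+r+1,\ (J-1)n+I+s\big),
$$
where $I,J\geq1$, $\delta:=I+J\leq n-1$, $0\leq r\leq n-\delta-1$, and $0\leq s\leq n-\delta$. Each such pair satisfies
$$
\ell(aP_1+bP_2)=\ell\big((a-1)P_1+(b-1)P_2\big)=\tfrac12(\delta-1)(\delta-2)+I,
$$
and $\#G_0(P_1,P_2)=\frac13(g-1)g$. These statements remain true with $(P_2,P_3)$ or $(P_3,P_1)$ in place of $(P_1,P_2)$.
\end{theorem}

\begin{theorem}\label{three}
In the setting \eqref{curve}, the pure gaps at $(P_1,P_2,P_3)$ are exactly the triples
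$$
(a,b,c)=\big(kn+j+r+1,\ in+k+s+1,\ jn+i+t+1\big),
$$
where $i,j,k\geq0$, $d:=i+j+k\leq n-3$, and $0\leq r,s,t\leq n-3-d$. Each such triple satisfies
$$
\ell(aP_1+bP_2+cP_3)=\ell\big((a-1)P_1+(b-1)P_2+(c-1)P_3\big)=\tfrac12(d+1)(d+2),
$$
and $\#G_0(P_1,P_2,P_3)=\frac1{30}(g-1)g(2g-1)$.
\end{theorem}

The only earlier proof known to us is the one in \cite{BC}. It computes the one-point semigroups, bases of the one-point Riemann-Roch spaces, Kim's bijections between the gap sequences \cite{Kim,Homma}, and the dimensions of several auxiliary families of divisors. The first list is then shown to be complete by counting inversions and applying a theorem of \cite{HK}, and the second by a separate argument resting on \cite{CT}. Here these steps are replaced by one criterion for base points, Theorem \ref{base}, which gives both inclusions for both lists. Apart from a binomial identity, we quote only the Riemann-Roch theorem and adjunction for plane curves.

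The ingredients have precedents. Reading gaps from canonical divisors cut out by unions of lines is classical; see \cite{CK,KK} for related work at inflection points. Products of the three lines were used on the Hermitian curve by Korchm\'aros and Nagy \cite{KN}. The divisors $S(u,v,w)$ and the parameters \eqref{param} below come from \cite[Section 5]{BC}, where it is also noted that $S(u,v,w)$ is canonical for $u+v+w=n-2$. Gaps at triples of points are studied through base points in \cite{MSW}, and our canonical divisors play the part that relative maximal elements play in the general theory of \cite{TT,CMT}. What shortens the proof is that these $g$ divisors can be used as a single basis at all three points simultaneously.

Section \ref{sec2} recalls the standard facts we need, and Section \ref{sec3} establishes the criterion. Theorems \ref{two} and \ref{three} are deduced from it in Sections \ref{sec4} and \ref{sec5}.

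\section{Preliminaries}\label{sec2}

Let $\Omega(D)$ consist of zero and the differentials $\omega$ on $\xx$ with $\operatorname{div}(\omega)\geq D$. The space $\Omega(0)$ of regular differentials has dimension $g$, and the Riemann-Roch theorem \cite[Theorem IV.1.3]{Har} states that
\begin{equation}\label{RR}
\ell(D)=\deg D+1-g+\dim\Omega(D).
\end{equation}
If $\xx$ is a smooth plane curve of degree $n+1$, then by adjunction \cite[Example II.8.20.3]{Har} we have $g=\binom n2$, and every nonzero form of degree $n-2$ cuts out the divisor of a regular differential.

If distinct points $P_1,\dots,P_m$ are base points of $D$, then (as observed in \cite{CT})
\begin{equation}\label{drop}
\cL(D)=\cL(D-P_1)\cap\dots\cap\cL(D-P_m)=\cL(D-P_1-\dots-P_m).
\end{equation}

For counting, we use Vandermonde's convolution and a consequence of $g=\binom n2$:
\begin{equation}\label{binom}
\sum_{x=0}^{N}\binom xp\binom{N-x}{q}=\binom{N+1}{p+q+1},
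\qquad
\binom{n+1}{4}=\frac{(g-1)g}{6}.
\end{equation}

\section{Divisors supported on $\{P_1,P_2,P_3\}$}\label{sec3}

From now on, $\xx$ is as in \eqref{curve}. The three lines are the tangents at $P_1$, $P_2$, and $P_3$, so these points are distinct. Put
\begin{align*}
S(u,v,w)&:=u(nP_2+P_3)+v(nP_3+P_1)+w(nP_1+P_2)\\
&\phantom{:}=(wn+v)P_1+(un+w)P_2+(vn+u)P_3,
\end{align*}
and
$$
\cW:=\{S(u,v,w) : u,v,w\in\N_0,\ u+v+w=n-2\}.
$$

\begin{lemma}\label{count}
Every effective divisor $D$ supported on $\{P_1,P_2,P_3\}$ satisfies
$$
\ell(D)=\deg D+1-g+\#\{W\in\cW : W\geq D\}.
$$
\end{lemma}

\begin{proof}
Each $W=S(u,v,w)\in\cW$ is cut out by a product of $n-2$ linear forms, so $W=\operatorname{div}(\omega_W)$ for some $\omega_W\in\Omega(0)$. Any one coefficient of $W$ determines $(u,v,w)$, because its digits in base $n$ are two of these numbers. We thus have $\binom n2=g$ differentials whose orders are pairwise distinct at each of $P_1,P_2,P_3$. At each of these points, the order of a nontrivial linear combination is therefore the least order of a term that occurs in it. Hence the $\omega_W$ form a basis of $\Omega(0)$, and a combination lies in the subspace $\Omega(D)$ only if all its terms do. Now apply \eqref{RR}.
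\end{proof}

\begin{corollary}\label{corner}
Let $i,j,k\geq0$ and $d=i+j+k\leq n-2$. If $E$ is a divisor with $knP_1+inP_2+jnP_3\leq E\leq S(i,j,k)$, then
$$
\ell(E)=\deg E+1-dn+\tfrac12d(d+1).
$$
\end{corollary}

\begin{proof}
A divisor $S(u,v,w)\in\cW$ is $\geq E$ if and only if $u\geq i$, $v\geq j$, and $w\geq k$. Indeed, the lower bound on $E$ makes this necessary, since $u,v,w<n$, and the upper bound makes it sufficient. There are $\binom{n-d}{2}=g-dn+\frac12d(d+1)$ such triples.
\end{proof}

We attach \emph{parameters} to every $(a,b,c)\in\N_0^3$. Let
$$
k=\lfloor a/n\rfloor,\quad i=\lfloor b/n\rfloor,\quad j=\lfloor c/n\rfloor,\quad d=i+j+k,\quad e=n-2-d,
$$
and define integers $r,s,t$, possibly negative, by
\begin{equation}\label{param}
a=kn+(j+r+1),\qquad b=in+(k+s+1),\qquad c=jn+(i+t+1).
\end{equation}
Conversely, integers $i,j,k\geq0$ and $r,s,t$ are the parameters of a unique triple as soon as the three remainders in parentheses lie in $\{0,\dots,n-1\}$. For the first remainder this is automatic when $0\leq r\leq e$, and likewise for the other two.

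\begin{theorem}\label{base}
Let $(a,b,c)\in\N_0^3$ and $D=aP_1+bP_2+cP_3$. For $h=1,2,3$, the point $P_h$ is a base point of $D$ if and only if the parameters satisfy $(\mathrm B_h)$:
$$
\begin{array}{cccc}
(\mathrm B_1)\quad & 0\leq r\leq e,\quad & s<(e-r)n,\quad & t<e+r(n-1);\\[2pt]
(\mathrm B_2)\quad & 0\leq s\leq e,\quad & t<(e-s)n,\quad & r<e+s(n-1);\\[2pt]
(\mathrm B_3)\quad & 0\leq t\leq e,\quad & r<(e-t)n,\quad & s<e+t(n-1).
\end{array}
$$
\end{theorem}

\begin{proof}
A cyclic relabeling of the points preserves \eqref{curve} and permutes $r,s,t$ cyclically, so we may take $h=1$. If $a=0$, then $1\in\cL(D)\setminus\cL(D-P_1)$ and $r<0$, so both conditions fail.

Let $a\geq1$. By Lemma \ref{count}, $P_1$ is a base point if and only if some $W=S(u,v,w)\in\cW$ satisfies $W\geq D-P_1$ but not $W\geq D$, that is,
\begin{equation}\label{witness}
wn+v+1=a,\qquad un+w\geq b,\qquad vn+u\geq c.
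\end{equation}
Since $0\leq u,v,w\leq n-2$, division by $n$ shows that \eqref{witness} forces $w=k$, $u\geq i$, and $v\geq j$. The equality then gives $v=j+r$, so necessarily
$$
(u,v,w)=(i+e-r,\ j+r,\ k)\qquad\text{and}\qquad 0\leq r\leq e.
$$
Conversely, for $0\leq r\leq e$ this triple defines a member of $\cW$ and satisfies the equality in \eqref{witness}. By \eqref{param}, it satisfies the two inequalities exactly when $(e-r)n>s$ and $rn+e-r>t$.
\end{proof}

\begin{remark}
The gaps at a single point are the case $b=c=0$. Here $i=j=0$ and $s,t<0$, so $(\mathrm B_1)$ shows that the gaps are the numbers $kn+r+1$ with $k,r\geq0$ and $k+r\leq n-2$.
\end{remark}

\section{Pure gaps at two points}\label{sec4}

\begin{proof}[{\bf Proof of Theorem \ref{two}}]
By cyclic relabeling, it suffices to treat $(P_1,P_2)$. Take $c=0$, which means $j=0$ and $t=-i-1<0$. We claim that $(\mathrm B_1)$ and $(\mathrm B_2)$ together are equivalent to
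\begin{equation}\label{rectangle}
0\leq r<e,\qquad 0\leq s\leq e.
\end{equation}
They imply \eqref{rectangle} because $0\leq s<(e-r)n$ forces $r<e$. Conversely, \eqref{rectangle} gives $s<n\leq(e-r)n$ and $r<e+s(n-1)$, while the two upper bounds on $t$ hold because $t<0$. By Theorem \ref{base}, the pure gaps are therefore the pairs
$$
(a,b)=(kn+r+1,\ in+k+s+1)
$$
with $i,k\geq0$ and $r,s$ as in \eqref{rectangle}, each listed once. This is the stated list, with $I=k+1$, $J=i+1$, $\delta=d+2$, and $e=n-\delta$.

As all points of the rectangle \eqref{rectangle} give pure gaps, we may lower $r$ and $s$ to $0$, one unit at a time, without changing $\cL(aP_1+bP_2)$. Applying \eqref{drop} at the start and at the end gives
$$
\cL\big((a-1)P_1+(b-1)P_2\big)=\cL(aP_1+bP_2)=\cL\big(knP_1+(in+k)P_2\big).
$$
By Corollary \ref{corner}, this space has dimension $k+1+\frac12d(d+1)=I+\frac12(\delta-1)(\delta-2)$.

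Finally, each $d$ comes from $d+1$ pairs $(i,k)$, and the rectangle has $e(e+1)$ points. Summing over $d,e\geq0$ and using \eqref{binom}, we obtain
\[
\#G_0(P_1,P_2)=2\sum_{d+e=n-2}\binom{d+1}{1}\binom{e+1}{2}=2\binom{n+1}{4}=\frac{(g-1)g}{3}.\qedhere
\]
\end{proof}

\section{Pure gaps at three points}\label{sec5}

\begin{proof}[{\bf Proof of Theorem \ref{three}}]
Conditions $(\mathrm B_1)$, $(\mathrm B_2)$, and $(\mathrm B_3)$ together are equivalent to
\begin{equation}\label{cube}
0\leq r,s,t<e.
\end{equation}
Indeed, they give $r,s,t\geq0$; then $0\leq s<(e-r)n$ forces $r<e$, and cyclically $s,t<e$. Conversely, \eqref{cube} gives $s<n\leq(e-r)n$ and $t<e+r(n-1)$, hence $(\mathrm B_1)$, and cyclically $(\mathrm B_2)$ and $(\mathrm B_3)$. Since $e-1=n-3-d$, Theorem \ref{base} yields the stated list, with each triple listed once.

As before, lowering $r,s,t$ to $0$ inside the cube \eqref{cube} does not change $\cL(D)$, where $D=aP_1+bP_2+cP_3$. Thus \eqref{drop} gives
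$$
\cL(D-P_1-P_2-P_3)=\cL(D)=\cL\big(S(i,j,k)\big).
$$
By Corollary \ref{corner}, this space has dimension $d+1+\frac12d(d+1)=\frac12(d+1)(d+2)$.

Each $d$ comes from $\binom{d+2}{2}$ triples $(i,j,k)$, and the cube has $e^3=6\binom{e+1}{3}+\binom e1$ points. Summing over $d,e\geq0$ and using \eqref{binom}, we obtain
\begin{align*}
\#G_0(P_1,P_2,P_3)&=\sum_{d+e=n-2}\binom{d+2}{2}e^3=6\binom{n+2}{6}+\binom{n+1}{4}\\
&=\binom{n+1}{4}\frac{n^2-n-1}{5}=\frac{(g-1)g(2g-1)}{30}.\qedhere
\end{align*}
\end{proof}

\end{document}
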